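# Typing in Elementary Affine Logic in almost linear time, with or without sharing

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study type inference for untyped lambda-terms in propositional Elementary Affine Logic (EAL). For the sharing-free system $EAL^\star$, Baillot and Terui gave an algorithm polynomial in the size of a simple typing, which can be exponentially larger than the term. We give an algorithm that is linear in the size $n$ of the term and returns a typing of least box depth. We then treat the full system, in which arbitrary subterms may be shared and the sharing must be inferred. There we decide typability in time $O(n\,\alpha(n))$, where $\alpha$ is the inverse Ackermann function. Both problems are P-complete. In contrast, checking a given type is NP-complete once sharing is allowed.

## 1 Introduction

Elementary Affine Logic [Gir98, Asp98] is a variant of linear logic that characterizes elementary time. As a type system for lambda-calculus it has a second use: its sharing-free fragment identifies terms that can be reduced optimally by the abstract part of Lamping's algorithm [CM06]. In both uses one wants to start from a plain term and have the boxes inferred.

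Coppola and Martini [CM06] proved that this problem is decidable without sharing. Coppola and Ronchi della Rocca [CR05] proved decidability for the full propositional system, by enumerating canonical forms. These procedures take at least exponential time. Baillot and Terui [BT05] reduced the sharing-free case to linear programming. Their algorithm is polynomial in the size of the term *and* of its principal simple type assignment. As they point out, this is not a polynomial bound in the size of the term.

Later polynomial algorithms address different problems. Those of [ABT07], for Dual Light Affine Logic, and of [BH10], for intuitionistic linear logic, start from a system F typed term, and the latter assumes that sharing is explicit in the input. The algorithm of [CDR08] starts from an untyped term, but concerns a call-by-value system with a weaker promotion rule, where sharing is written as a redex. We know of no earlier polynomial bound in the size of the untyped term for either $EAL^\star$ or $EAL$.

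**Contribution.** We prove the following.

**Theorem 1** *Let $M$ be an untyped lambda-term of size $n$.*

1. *Typability of $M$ in $EAL^\star$ is decidable in time $O(n)$. In the same time one obtains a typing that minimizes the box depth of all abstractions and applications simultaneously. Derivability of a given $EAL^\star$ judgement is also decidable in linear time.*
2. *Typability of $M$ in $EAL$, with arbitrary sharing, is decidable in time $O(n\,\alpha(n))$. A typing is obtained in the same time.*
3. *Both typability problems are P-complete. Derivability of a given $EAL$ judgement is NP-complete, even for one fixed context and type.*

Typings are returned as annotated graphs of size $O(n)$, since the written-out types may be exponentially large.

The proof has three ingredients.

- We give each connective an absolute *level* instead of counting the modalities in front of it. Levels are invariant under unification, so they can be attached to the unification graph. All constraints become comparisons of two unknowns.
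- We characterize derivability with sharing by a condition on pairs of variable occurrences.
- We show that it suffices to share only when this is forced, and that sharing forced at one level never affects lower levels. A single graph traversal then finds both the levels and the sharing.

Indexing by levels comes from [GMM98, BM10]. Our box reconstruction extends Lemma 4 and Theorem 7 of [BT05] to graphs, for which we follow [CAS19]. Deriving forced equalities and then making all other inequalities strict is familiar from ORD-Horn constraints [NB95]. Conditional unification in almost linear time appears in [Hen91]. The traversal adapts the path-based algorithm for strong components [Gab00].

**Outline.** Section 2 recalls the type systems, and Section 3 characterizes them by levels. Sections 4, 5 and 6 prove the three parts of Theorem 1. The Appendix gives a term that is typable only with sharing.

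**Notations.** Bound variables are distinct from each other and from free ones. A *node* of $M$ is an occurrence of a subterm, and $|p|$ is the size of the node $p$. The root is at the top, and a node counts as its own ancestor. We add a node $\top$ of size $n+1$ above the root and regard it as the binder of the free variables. We write $up(p)$ for the parent of $p$. Running times refer to a RAM with $O(\log n)$-bit words, and terms are given as syntax trees with numbered variables.

## 2 Typing in Elementary Affine Logic

Formulas are given by $A,B ::= o \mid A\multimap B\mid\ !A$, where $o$ ranges over atoms. The system $EAL$ has the following rules, in which juxtaposed contexts are disjoint.

$$\frac{}{x:A\vdash x:A}\,(\text{var})\qquad \frac{\Gamma\vdash M:B}{\Gamma,x:A\vdash M:B}\,(\text{weak})\qquad \frac{\Gamma,x:A\vdash M:B}{\Gamma\vdash\lambda x.M:A\multimap B}\,(\text{abst})$$

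$$\frac{\Gamma\vdash M:A\multimap B\quad\Delta\vdash N:A}{\Gamma,\Delta\vdash MN:B}\,(\text{appl})\qquad \frac{\Gamma\vdash N:\,!A\quad x_1:\,!A,\dots,x_k:\,!A,\Delta\vdash M:B}{\Gamma,\Delta\vdash M[N/x_1,\dots,N/x_k]:B}\,(\text{contr})$$

$$\frac{\Gamma_1\vdash M_1:\,!A_1\ \cdots\ \Gamma_k\vdash M_k:\,!A_k\qquad x_1:A_1,\dots,x_k:A_k\vdash M:B}{\Gamma_1,\dots,\Gamma_k\vdash M[M_i/x_i]:\,!B}\,(\text{prom})$$

This is the natural deduction system of [BT05, Figure 1] with its terms. The last premise of (prom) is a *box*.

A derivation is in $EAL^\star$ if every (contr) has an axiom $x:\,!A\vdash x:\,!A$ as first premise, and either is immediately followed by (abst) on $x$ or belongs to a sequence of contractions ending the derivation. This is Definition 1 of [BT05], with a final contraction allowed for each free variable.

## 3 Levels and box reconstruction

### 3.1 Stratifications

*Levelled types* are given by
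$$\sigma,\tau::=o^k\mid\sigma\multimap^k\tau\qquad(k\in\mathbb N).$$
The outermost index is the *level* of the type, written $lev$. In $\sigma\multimap^k\tau$ we require $k\le lev\,\sigma$ and $k\le lev\,\tau$. Put
$$\lceil o\rceil_k=o^k,\qquad \lceil A\multimap B\rceil_k=\lceil A\rceil_k\multimap^k\lceil B\rceil_k,\qquad\lceil !A\rceil_k=\lceil A\rceil_{k+1}.$$
Then $\lceil\cdot\rceil_0$ is a bijection from formulas to levelled types. The formulas $!A$ correspond to the types of positive level.

For a node $p$, let $b(p)$ be the lowest binder of a variable free in $p$, or $\top$ if there is none. Put $b(\top)=\top$.

**Lemma 2** *If $x$ is free in $p$, its binder occurs in the sequence $b(p),b^2(p),\dots$*

*Proof.* If $b(p)$ is not that binder, it lies strictly between $p$ and the binder, so $x$ is free in $b(p)$. Iterate. ∎

**Definition 3** *A* stratification *of $M$ assigns a levelled type $T(\cdot)$ to each variable and each node of $M$, and a* depth *$d(p)\in\mathbb N$ to each abstraction and application. Putting $d(\top)=0$, we require:*

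- *(S1) an occurrence of $x$ has type $T(x)$; if $p=\lambda x.u$ then $T(p)=T(x)\multimap^{d(p)}T(u)$; if $p=uv$ then $T(u)=T(v)\multimap^{d(p)}T(p)$;*
- *(S2) $d(p)\ge d(b(p))$ for every abstraction and application $p$.*

*It is a stratification* for *$\Gamma\vdash M:A$ if $T(M)=\lceil A\rceil_0$ and every free variable $x$ is declared in $\Gamma$, with $T(x)=\lceil\Gamma(x)\rceil_0$.*

By Lemma 2, (S2) says that $d(p)$ is at least the depth of the binder of each variable free in $p$.

Every node satisfies $lev\,T(p)\ge d(b(p))$. We call $p$ *linear* if equality holds, and *duplicable* otherwise. Two distinct nodes are *twins* if they are $\alpha$-equivalent terms, have the same type and are duplicable. Twins have the same free variables, hence the same value of $b$. They are disjoint, since they have the same size. We consider two conditions:

- **(Sh)** Any two distinct occurrences $p,q$ of a variable have ancestors $p'$ and $q'$, respectively, that are twins.
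- **(Sh$^\star$)** Any two distinct occurrences of a variable are themselves twins.

### 3.2 Lambda-graphs

A *lambda-graph* is a finite rooted acyclic graph of abstraction, application and variable nodes. It has at most one variable node and one binder for each name, and every path from the root to a bound variable passes through its binder. It unfolds to a term. A node is *shared* if it has at least two incoming edges.

A variable is free in $p$ if some path from $p$ to it avoids its binder. That binder then lies on every path from the root to $p$. So $b$, stratifications and duplicability are defined as for terms. The map from the nodes of the unfolding to those of the graph commutes with $b$. Hence a stratification of the graph induces one of its unfolding.

**Lemma 4** *Let $q$ be a node of a lambda-graph with $b(q)=\top$. Assume that no shared node $s$ strictly below $q$ has $b(s)=\top$. Then every path from the root to a node below $q$ passes through $q$.*

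*Proof.* Suppose such a path avoids $q$, and let $s$ be its first node below $q$. Then $s$ is shared, so $b(s)$ is an abstraction $\lambda x$. This abstraction precedes $s$ on the path, so it is not below $q$. But $x$ is reachable from $q$. Hence $x$ is free in $q$, contradicting $b(q)=\top$. ∎

### 3.3 Box reconstruction

**Theorem 5** *The following are equivalent:*

1. *$\Gamma\vdash M:A$ is derivable in $EAL$;*
2. *there is a stratification for $\Gamma\vdash M:A$ satisfying (Sh);*
3. *some lambda-graph that unfolds to $M$ has a stratification for this judgement in which all shared nodes are duplicable.*

*The same holds for $EAL^\star$, with (Sh$^\star$) in 2 and only variables shared in 3. In these translations, $d(p)$ is the number of boxes around $p$.*

*Proof.* **(1 ⇒ 2).** We proceed by induction on the derivation. The rules (var) and (weak) are immediate.

For (abst) and (appl), give the new node depth $0$. This changes no value $d(b(p))$. In (appl), two occurrences of a variable come from the same premise. So (Sh) is preserved.

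For (prom), add $1$ to all levels and depths in $M$, and put a copy of the stratification of $M_i$ at each occurrence of $x_i$. The types agree because $\lceil A_i\rceil_1=\lceil!A_i\rceil_0$. For (contr), substitute in the same way, without adding $1$. Substitution captures no variable, so each node either keeps its binder $b(p)$, shifted along with it, or keeps $b(p)=\top$. Thus (S2) is preserved, duplicable nodes stay duplicable, and twins stay twins.

It remains to check (Sh) in these two cases. Two occurrences that both come from $M$, or from the same substituted copy, are covered by induction. If they lie in copies substituted for two occurrences of the same $x_i$, use the twins that $M$ provides for those occurrences. The only other case is that of copies of $N$ substituted for $x_i$ and $x_j$ in (contr). These copies are twins, because they have type $\lceil!A\rceil_0$ and $b=\top$.

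In an $EAL^\star$ derivation, no free variable occurs twice in a box, and $N$ is always a variable. The same induction therefore gives (Sh$^\star$).

**(2 ⇒ 3).** Let $\sim$ be an equivalence on nodes such that distinct related nodes are twins, and such that the twins in (Sh) can be chosen related. For instance, take "equal or twins". Under (Sh$^\star$), relate only occurrences of the same variable.

Traverse $M$ in preorder. If the current node is related to a node already kept, delete its subtree and redirect its incoming edge to that node. Otherwise keep it.

No two kept nodes are related, and ancestors of kept nodes are kept. By (Sh), at most one occurrence of each variable is kept. The original size decreases along every edge, so the result is acyclic. By induction on that size, each kept node unfolds to a term $\alpha$-equivalent to its original subterm. In particular its free variables are unchanged. So we have a lambda-graph unfolding to $M$, with the same $b$, and $T$ restricts to a stratification of it. Each shared node had a twin, so it is duplicable.

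**(3 ⇒ 1).** We derive the judgement whose context contains exactly the free variables. Other declarations can be added by (weak), before the final contractions. We use lexicographic induction on the number of edges, the number of shared nodes and the depth of the root.

*Case 1: some shared node $q$ has $b(q)=\top$.* Choose a lowest one. By Lemma 4, the subgraph $G_q$ below $q$ is entered only at $q$. Form $G_0$ by deleting $G_q$ and sending each edge into $q$ to its own fresh variable of type $T(q)$. The two graphs have disjoint free variables, and the induction hypothesis applies to both. As $q$ is duplicable, $T(q)$ represents a formula $!B$. Apply (contr).

In the remaining cases there is no such node, so Lemma 4 applies to every $q$ with $b(q)=\top$.

*Case 2: the root is a variable.* Apply (var).

*Case 3: the root is an application of depth $0$.* Its children have $b=\top$ and are not shared. By Lemma 4 the subgraphs below them are disjoint. Use induction and (appl).

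*Case 4: the root is an abstraction $\lambda x$ of depth $0$.* Removing it changes no value $d(b(p))$. Use induction, then (weak) if $x$ does not occur, then (abst).

*Case 5: the root has positive depth.* Let $q_1,\dots,q_k$ be the highest nodes, other than the root, with $b=\top$. By Lemma 4, the subgraphs below them are disjoint, and each is entered by a single edge. Replace them by fresh variables of types $T(q_i)$, obtaining $G_0$.

Apart from the root and these variables, every node $p$ of $G_0$ has for $b(p)$ an abstraction of $G_0$. By (S2) and induction from the root, all depths in $G_0$ are positive. By (S1), so are all levels. Subtracting $1$ throughout gives a stratification of $G_0$. Its shared nodes remain duplicable, since they have $b\ne\top$. Apply the induction hypothesis to $G_0$ and to the $q_i$, and conclude by (prom).

If only variables are shared, Case 1 arises only at the start, or for $x$ just after Case 4. The derivation is then in $EAL^\star$. Finally, in both directions the depth of a node changes by one exactly when it crosses into a box. ∎

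## 4 A linear-time algorithm without sharing

### 4.1 The constraints

**Lemma 6** *The function $b$ is computable in time $O(n)$.*

*Proof.* Treat the abstractions in postorder. For $\lambda x$, climb from each occurrence of $x$ up to, but excluding, $\lambda x$. At each unmarked node $p$ on the way, set $b(p)=\lambda x$ and mark $p$. Nodes never marked get $\top$.

To skip marked nodes we need $O(n)$ operations "mark a node" and "find the lowest unmarked ancestor" on a fixed tree. These take total time $O(n)$ by the static-tree set union algorithm of [GT85]. ∎

We introduce *vertices*, which stand for types. There is a vertex $t_x$ for each variable and a vertex $t_p$ for each node, including $\top$, with $t_p=t_x$ if $p$ is an occurrence of $x$. Each abstraction or application $p$ has an *arrow vertex* $a_p$ with two ordered children:

- for $p=\lambda x.u$, we put $a_p=t_p$, with children $t_x$ and $t_u$;
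- for $p=uv$, the vertex $a_p$ is new, with children $t_v$ and $t_p$.

Let $H$ be the directed graph with edges from each $a_p$ to its children, from $t_{b(p)}$ to $a_p$, and from $t_\top$ to every other vertex. It has size $O(n)$. Note that
$$\text{for every node } p,\ H \text{ has a path from } t_{b(p)} \text{ to } t_p. \tag{1}$$

An equivalence on vertices is *unifying* if it relates $a_{uv}$ to $t_u$ for each application $uv$, and related arrow vertices have related corresponding children. It is *acyclic* if the child edges form no cycle on its classes. A *solution* for it is a map $\ell$ from vertices to $\mathbb N$ that is constant on classes, is nondecreasing along the edges of $H$, and has $\ell(t_\top)=0$.

**Lemma 7**

1. *Given a stratification $T$, assign $T(x)$ to $t_x$, $T(p)$ to $t_p$ and $T(u)$ to $a_{uv}$. Equality of types is an acyclic unifying equivalence, and the levels form a solution $\ell_T$ for it.*
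2. *An acyclic unifying equivalence and a solution $\ell$ determine a stratification $T$ with $\ell_T=\ell$, in which equivalent vertices have equal types. It is represented by the quotient graph labelled by $\ell$.*

*Proof.* In part 1, $t_\top$ forms its own class, of level $0$. The claim restates (S1) and (S2), and acyclicity holds because types are finite.

For part 2, define the type of each class by recursion. A class of level $k$ without an arrow vertex gets $o^k$. Any other class of level $k$ gets $\sigma\multimap^k\tau$, where $\sigma,\tau$ are the types of its children. The child edges make these types well formed, the equivalence gives (S1), and the edges $t_{b(p)}\to a_p$ give (S2). ∎

Under this correspondence, $p$ is linear exactly when $\ell(t_p)=\ell(t_{b(p)})$.

### 4.2 Solving the constraints

We use linear unification [PW78] in the following form. Given equations between vertices of a term graph, one can compute in linear time the least equivalence containing them and closed under corresponding children, or report that it is cyclic or identifies different function symbols.

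*Proof of Theorem 1.1.* Compute the least unifying equivalence, and reject if it is cyclic. Contract its classes in $H$. For each variable $x$ with at least two occurrences, add a *strict* edge $t_c\to t_x$, where $c$ is its binder.

Every unifying equivalence contains the least one. So by Lemma 7, the level maps of stratifications satisfying (Sh$^\star$) are exactly the solutions that increase strictly along strict edges.

Compute the strong components, in linear time. If one contains a strict edge, there is no solution. Otherwise process the components in topological order, giving each the least value allowed by its incoming edges. This is the pointwise least solution. By Theorem 5, it yields a derivation that minimizes the box depth of every abstraction and application.

To check a given judgement, add the syntax trees of $\lceil A\rceil_0$ and of the $\lceil\Gamma(x)\rceil_0$, for $x$ free in $M$, treating atoms as constants. Equate their roots with $t_M$ and the $t_x$, and proceed as before, using the prescribed levels as lower bounds. A solution with exactly the prescribed levels exists if and only if the least solution above these bounds has them. ∎

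## 5 Type inference with sharing

### 5.1 Forced sharing

A linear node cannot be shared in a lambda-graph. So if two linear nodes of $M$ are identified, their parents must be identified too. This can force new type equalities, and hence make further nodes linear.

For a set $L$ of nodes of $M$, let $\equiv_L$ be the least equivalence, relating nodes to nodes and vertices to vertices, such that:

- (C1) it is unifying on vertices;
- (C2) occurrences of the same variable are equivalent;
- (C3) if $p\equiv_L q$, then $t_p\equiv_L t_q$ and $b(p)\equiv_L b(q)$;
- (C4) if $p\equiv_L q$ and $p,q\in L$, then $up(p)\equiv_L up(q)$.

We deliberately do not identify the children of equivalent nodes. This is what makes Lemma 11 below true. Children are compared only in a final test, which generates no type equalities.

The *kinds* of nodes are: $\top$, abstraction, application, bound variable, and one kind for each free variable. Let $\simeq$ be the least equivalence on nodes that contains $\equiv_L$, is preserved by $b$, and relates corresponding children of related nodes of the same kind. We call $L$ *consistent* if:

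- (K1) nodes related by $\simeq$ have the same kind and size;
- (K2) distinct $\equiv_L$-equivalent nodes of $L$ are both functions, both arguments or both bodies of their parents;
- (K3) $\equiv_L$ is acyclic on vertices.

**Lemma 8** *Let $T$ be the stratification of $M$ induced by a graph $G$ as in Theorem 5.3. If all nodes of $L$ are linear for $T$, then $L$ is consistent and $\ell_T$ is a solution for $\equiv_L$.*

*Proof.* Relate two nodes if they have the same image in $G$, and two vertices if they have the same type. This relation satisfies (C1)–(C3). A linear node of $G$ has at most one incoming edge, which gives (C4) and the property in (K2). The relation therefore contains $\equiv_L$. It is preserved by $b$ and by children, so it also contains $\simeq$. It preserves kinds and sizes, and it is acyclic on vertices. The claims follow. ∎

**Lemma 9** *Let $L$ be consistent and let $\ell$ be a solution for $\equiv_L$. If $L$ contains every node that is linear for $\ell$, then the resulting stratification satisfies (Sh), with $\equiv_L$-equivalent twins.*

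*Proof.* Take two distinct occurrences of a variable. They are equivalent by (C2). Among the pairs of their respective ancestors that are distinct and equivalent, choose $p,q$ of maximal size.

By (C3), $T(p)=T(q)$. Moreover $b(p)=b(q)$, since otherwise these binders would form a larger pair. If $p$ were linear, $q$ would be too. Their parents would then be equivalent by (C4) and distinct by (K2), again giving a larger pair. So $p$ and $q$ are duplicable.

It remains to show that any $p\simeq q$ with $b(p)=b(q)$ are $\alpha$-equivalent. By (K1) they have the same shape, and nodes at corresponding positions are related. Consider two corresponding variable occurrences, with binders $c\simeq c'$. Related nodes that are comparable in the tree are equal, since they have the same size.

- Suppose $c$ lies in $p$. The node of $q$ at the same position is related to $c'$ and comparable with it, so it is $c'$. The case where $c'$ lies in $q$ is symmetric.
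- Otherwise $c$ and $c'$ are both ancestors of $b(p)=b(q)$, so $c=c'$. The two variables are then the same, by (K1) if $c=\top$.

Thus $p$ and $q$ are twins. ∎

### 5.2 The algorithm

Start with $L=\emptyset$. Maintain $\equiv_L$ by union-find, and **reject** if two nodes of different sizes become equivalent. Whenever an equation between vertices $s,s'$ merges two classes, add the edges $s\to s'$ and $s'\to s$ to $H$. This includes the merges that compute $\equiv_\emptyset$.

The vertices are partitioned into *blocks*, initially singletons. A block is *new*, on a *stack*, or *finished*. All blocks start new. Each block keeps a list of its unexamined incoming edges, and a list of the unexamined nodes $p$ of $M$ whose $t_p$ it contains.

Repeat the following until all blocks are finished. If the stack is empty, push a new block. Let $B$ be the top block, and perform the first applicable step.

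1. *Examine an edge $s\to t$ with $t\in B$.* If the block of $s$ is new, push it. If it is on the stack, merge it with all blocks above it. If it is finished, do nothing.
2. *Examine a node $p$ with $t_p\in B$.* If $t_{b(p)}$ is not finished, add $p$ to $L$ and update $\equiv_L$ completely.
3. *Finish $B$.* Pop it, and give its vertices the next unused level among $0,1,2,\dots$

At the end, **accept** if and only if $L$ is consistent.

### 5.3 Correctness and complexity

Call a vertex *live* if it is not finished. Call a node $p$ live if $t_p$ is live.

**Lemma 10** *Between steps, the following invariants hold.*

- *(I1) Every block is strongly connected in $H$. Every block on the stack, except the bottom one, has an edge into the block just below it.*
- *(I2) An examined edge into a block on the stack comes from that block, from the block just above it, or from a finished block.*
- *(I3) An edge into a finished block comes from that block or from one finished earlier.*
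- *(I4) For $p\in L$, the vertices $t_p$ and $t_{b(p)}$ are in the same block.*

*Proof.* Step 1 preserves (I1), because a merge contracts a cycle of blocks. It also preserves (I2).

In steps 2 and 3, all edges into $B$ have been examined. By (I2) and (I3), the union of $B$ and the finished blocks is then closed under predecessors. So step 3 preserves (I3), and it preserves the other invariants as well. In step 2, property (1) shows that $t_{b(p)}$ is finished or in $B$, which gives (I4).

The edges added in step 2 are unexamined, so they could only violate (I3). The next lemma, which uses only the invariants before the update and (I4), excludes this. ∎

**Lemma 11** *If an update in step 2 does not reject, every edge it adds joins two live vertices.*

*Proof.* Let $p$ be the node added, and let $L'=L\cup\{p\}$. Write $\equiv$ and $\equiv'$ for $\equiv_L$ and $\equiv_{L'}$. By (I3), successors of live vertices are live. In particular, $\equiv$-equivalent objects are both live or both not live.

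Write $e\approx e'$ if $e\equiv e'$ or both objects are live. This is an equivalence. Define an equivalence $R$ by:

- for vertices, $s\,R\,s'$ if $s\equiv's'$ and $s\approx s'$;
- for nodes, $q\,R\,q'$ if $q\equiv'q'$ and $b^i(q)\approx b^i(q')$ for all $i\ge0$.

Then $R$ contains $\equiv$. We show that it satisfies (C1)–(C4) for $L'$. Condition (C1) holds because children of live vertices are live. Conditions (C2) and (C3) follow from the definition.

For (C4), let $q\,R\,q'$ with $q,q'\in L'$. If $q\equiv q'$ and both are in $L$, their parents are already $\equiv$-equivalent. Otherwise both are live: either $q\not\equiv q'$, and we use $q\approx q'$, or $q\equiv q'$ and one of them is the live node $p$. By (I4), $b(q)$ and $b(q')$ are live too.

Put $u_i=b^i(up(q))$ and $u'_i=b^i(up(q'))$. Then $u_i\equiv'u'_i$ for all $i$. The first sequence reaches $b(q)$. This is clear if $b(q)$ is $up(q)$ or $\top$. Otherwise the variable bound by $b(q)$ is free in $up(q)$, and Lemma 2 applies. Likewise the second sequence reaches $b(q')$.

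Since the update did not reject, $|u_i|=|u'_i|$ and $|b(q)|=|b(q')|$. Sizes increase strictly along both sequences until $\top$. So they first reach $b(q)$ and $b(q')$ at the same index $j$. For $i\le j$, both $u_i$ and $u'_i$ are live by (1). For $i\ge j$, we have $u_i\approx u'_i$ because $q\,R\,q'$. Hence $up(q)\,R\,up(q')$.

By minimality, $\equiv'$ is contained in $R$. A new edge joins vertices that are $\equiv'$-equivalent but not $\equiv$-equivalent, so both are live. ∎

*Proof of Theorem 1.2.* Suppose $M$ is typable, and take $T$ as in Lemma 8. We show by induction on the run that all nodes of $L$ are linear for $T$. If this holds for the current $L$, then by Lemma 8 the map $\ell_T$ is nondecreasing along all current edges. It is therefore constant on blocks, by (I1). By (I4), the next node added is linear too. Thus $L$ is always consistent, and the algorithm accepts.

Conversely, suppose the algorithm accepts, and let $\ell$ be the assigned levels. By (I3), $\ell$ is nondecreasing along all edges, hence constant on classes. Also $\ell(t_\top)=0$, since $t_\top$ has an edge to every other vertex. So $\ell$ is a solution for $\equiv_L$. If $p\notin L$, then $t_{b(p)}$ was finished when $p$ was examined, while $t_p$ was not. Thus $\ell(t_p)>\ell(t_{b(p)})$. By Lemma 9 and Theorem 5, $M$ is typable.

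For the running time, store in each class of nodes one member, and one member of $L$ if there is any. Store in each class of vertices one arrow vertex if there is any. Each union, and each insertion into $L$, then generates $O(1)$ further equations. There are $O(n)$ unions and insertions, hence $O(n)$ equations and edges in total.

Each edge and each node is examined once. Blocks are maintained by union-find, and their lists are concatenated in constant time. The relation $\simeq$ is computed by the same closure method, rejecting at the first violation of (K1). Conditions (K2) and (K3) are checked in linear time. Altogether there are $O(n)$ union-find operations and $O(n)$ other steps, which take time $O(n\,\alpha(n))$ [Tar75].

To output the sharing, group the duplicable nodes by their $\equiv_L$-class and their value of $b$, using bucket sort. By the proof of Lemma 9, these groups can serve as $\sim$ in the proof of Theorem 5. One traversal then builds the lambda-graph. ∎

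## 6 Lower bounds

The next two propositions give Theorem 1.3.

**Proposition 12** *Typability in $EAL^\star$ and in $EAL$ is P-hard under logarithmic-space reductions.*

*Proof.* Typability with simple types is P-complete [DKM84, Mai04]. Given $M$, take free variables $x_s,h_s$ for each vertex $s$, and form the following terms:

- $h_{s_2}(x_s\,x_{s_1})$ and $h_{s_2}x_{s_2}$, for each arrow vertex $s$ with children $s_1,s_2$;
- $h_s x_s$ and $h_s x_{s'}$, for each application $uv$, where $s=a_{uv}$ and $s'=t_u$.

Let $M'$ be a fresh variable applied to all these terms. They express the simple typing equations of $M$, so $M'$ is simply typable exactly when $M$ is.

The term $M'$ has no abstraction. Putting level $1$ everywhere in a simple typing of $M'$ therefore gives a stratification satisfying (Sh$^\star$). Conversely, erasing the levels of a stratification gives a simple typing. ∎

**Proposition 13** *Derivability of a given judgement in $EAL$ is NP-complete. It is NP-hard already for the type $!!o$ and the context*
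$$\Gamma=a:\,!!o,\quad s:\,!!!o,\quad s':\,!!!o',\quad k:\,!(!o\multimap\,!o)\multimap\,!!o,$$
*where $o$ and $o'$ are distinct atoms.*

*Proof.* For membership in NP, guess a lambda-graph with at most $n$ nodes and check that it unfolds to $M$. Then apply the checking procedure of Section 4.2 to the graph, with a strict edge $t_{b(p)}\to t_p$ for each shared node $p$.

For hardness we reduce from 3SAT. Write $N;P$ for $(\lambda w.P)N$ with $w$ fresh, associating to the right. For distinct variables $r,r'$, put
$$R_x=(\lambda w.\lambda z.z)\,x,\qquad F(r,r')=\lambda x.\,(R_x\,r\,;\ R_x\,r'\,;\ e).$$
Under (Sh), this gadget has the following property:
$$\text{if } x \text{ is linear, then } T(r)=T(r'). \tag{2}$$
Indeed, the only disjoint $\alpha$-equivalent ancestors of the two occurrences of $x$ are the occurrences themselves and the two copies of $R_x$. If $x$ is linear, the latter must be twins. Their types have domains $T(r)$ and $T(r')$.

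Let $\varphi$ be a 3-CNF formula. Take variables $y_v,h_v$ for each Boolean variable $v$. For each clause $c$, take variables $s_{c,1},s_{c,2}$, and put $s_{c,0}=s$ and $s_{c,3}=s'$. Let $N_1,\dots,N_m$ list the following terms:

- $y_v\,a$ and $h_v\,y_v$, for each $v$;
- $F(s_{c,i-1},s_{c,i})\,y_v$, if the $i$-th literal of $c$ is $v$;
- $h_v\,F(s_{c,i-1},s_{c,i})$, if it is $\neg v$.

Abstracting all the $y_v,h_v,s_{c,1},s_{c,2}$, define
$$M_\varphi=\big(\lambda\vec y\,\vec h\,\vec s.\ k\,(\lambda e.\,N_1;\dots;N_m;e)\big)\,;\ a.$$
Write $X$ for the levelled type $o^2$.

Suppose $\Gamma\vdash M_\varphi:\,!!o$, and take a stratification for it satisfying (Sh). The type of $k$ forces $d(\lambda e)=1$. Because of $y_v\,a$, the type $T(y_v)$ has domain $X$, so its level $\nu_v$ is at most $2$. Declare $v$ true if $\nu_v=2$. We claim that $x$ is linear in the gadget of every false literal.

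- If the literal is $v$, then $T(x)=T(y_v)$ has level at most $1$. The gadget has depth at least $1$, since $e$ is free in it.
- If the literal is $\neg v$, the gadget has type $T(y_v)$, because both are arguments of $h_v$. So it has depth $2$, and $T(x)=X$.

If a clause had three false literals, (2) would give $T(s)=T(s')$, which is false. Hence $\varphi$ is satisfied.

Conversely, take a satisfying assignment. Put $\nu_v=2$ if $v$ is true and $\nu_v=1$ otherwise, and set
$$T(e)=X,\qquad T(y_v)=X\multimap^{\nu_v}X,\qquad T(h_v)=T(y_v)\multimap^1X.$$
In each clause $c$ choose a true literal, say the $i$-th. Give $s_{c,j}$ the type $o^3$ for $j<i$, and $o'^3$ for $j\ge i$.

A gadget for $v$ gets depth $\delta=1$ and $T(x)=T(y_v)$. A gadget for $\neg v$ gets depth $\delta=\nu_v$ and $T(x)=X$. Inside a gadget, the abstractions $\lambda z.z$ and the applications $R_x\,r$ and $R_x\,r'$ get depth $3$. Its other abstractions and applications get depth $\delta$. The abstraction $\lambda e$ and the semicolons separating the $N_i$ get depth $1$. The outer abstractions and the outer semicolon get depth $0$. The remaining types and depths are determined by (S1), and (S2) holds.

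Every repeated variable other than the variables $x$ is duplicable. In the gadget of a chosen literal, $x$ is duplicable too. In any other gadget $T(r)=T(r')$, so the copies of $R_x$ have the same type, of level $3>\delta$, and are twins. Thus (Sh) holds, and Theorem 5 gives $\Gamma\vdash M_\varphi:\,!!o$. ∎

## 7 Conclusion

Type inference in propositional EAL needs neither a written-out simple typing nor linear programming. Without sharing it takes linear time, which is optimal. Inferring the sharing as well costs at most a factor $\alpha(n)$. The algorithm relies on being free to separate any two levels that are not forced to be equal, and Proposition 13 shows that the problem becomes NP-complete when a prescribed type removes this freedom.

We have not determined whether the factor $\alpha(n)$ can be removed. It is incurred in particular by unification under equations that are discovered during the run. Our results do not cover second-order quantification.

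## Appendix A: An example

The following variant of an untypable term from [CM06] separates the two systems:
$$E=\big(\lambda m.\,m\,(\lambda y.\,m\,(\lambda z.y))\big)\ \big(\lambda u.\,f\,(u\,a)\,(u\,a)\big).$$
Unification gives $t_u\equiv t_{\lambda y}$ and $t_m\equiv t_{\lambda u}$. As $y$ is free in the application $p=m\,(\lambda z.y)$, there is a cycle
$$t_u\equiv t_{\lambda y}\to a_p\equiv t_m\equiv t_{\lambda u}\to t_u .$$
So $u$ is linear in every stratification. Since it occurs twice, $E$ is not typable in $EAL^\star$.

In the algorithm of Section 5, both occurrences of $u$ enter $L$, and (C4) identifies the two copies of $u\,a$. These are not forced to be linear. For instance, with $X=o^2$, take
$$T(a)=T(y)=T(z)=X,\qquad T(u)=X\multimap^1X,$$
$$T(m)=T(u)\multimap^1X,\qquad T(f)=X\multimap^1(X\multimap^1X),$$
and give the outer redex depth $0$. The variables $m$ and $a$ are duplicable. The copies of $u\,a$ have level $2$, while $\lambda u$ has depth $1$, so they are twins. By Theorem 5,
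$$f:\,!(!o\multimap\,!o\multimap\,!o),\ a:\,!!o\ \vdash\ E:\,!!o$$
is derivable in $EAL$.
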